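\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage[left=1.25in, right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\SS}{\mathbb{S}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sink}{sink}
\DeclareMathOperator{\srce}{source}
\DeclareMathOperator{\Inv}{Inv}

\title[Bruhat interval polytopes of Coxeter groups]{Poset topology and moves for Bruhat interval polytopes of Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaetz and Hersh proved that, for a permutation $w$, an open interval in the 1-skeleton poset of the Bruhat interval polytope $Q_{e,w}$ is a homotopy sphere if it comes from a face and is contractible otherwise. We prove this for every finite Coxeter group. We show uniformly that the poset is a lattice and the polytope is directionally simple, and that these two properties force the same dichotomy for any polytope. The dichotomy fails in affine type. It also fails for the polytopes $Q_{w',w}$ of the symmetric group, whose intervals realize every finite simplicial complex up to iterated suspension. Finally, we show that the vertex connectivity of a connected flip graph of saturated chains is within two of its minimum degree, with equality once that degree is at least fifteen.
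\end{abstract}

\keywords{Bruhat interval polytope, Coxeter group, 1-skeleton poset, poset topology, directionally simple, flip graph}
\subjclass[2020]{05E45, 06A07, 20F55}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{Bruhat interval polytope} $Q_{w',w}$ is the convex hull of the points $x\rho$, where $\rho$ is a regular dominant weight and $x$ ranges over a Bruhat interval $[w',w]$ of a Coxeter group $W$. These polytopes first appeared for the symmetric group in \cite{KW}. They were then studied for Weyl groups in \cite{TW}, for finite Coxeter groups in \cite{CDM}, and for arbitrary Coxeter groups by Barkley (see \cite[App.~A]{BG}). Directing each edge upward in Bruhat order gives the Hasse diagram of the \emph{1-skeleton poset} $P_{w',w}$. When $w'=e$ we write $Q_w$ and $P_w$. For the longest element of a finite group, these are the permutahedron and the weak order.

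For $W=S_n$, Gaetz \cite{Ga} proved that $P_w$ is a lattice and that $Q_w$ is \emph{directionally simple} (see also \cite{LMPS} for the latter). Gaetz and Hersh \cite[Thm.~1.1]{GH} then found the homotopy type of every interval of $P_w$. Our first main result extends all three statements to every finite Coxeter group. Below, $(u,v)_w$ and $[u,v]_w$ are open and closed intervals of $P_w$, and $A_w(u,v)$ is the set of atoms of $[u,v]_w$.

\begin{thm}\label{thm:finite}
Let $W$ be a finite Coxeter group and let $w\in W$. Then $P_w$ is a lattice and $Q_w$ is directionally simple. For $u<v$ in $P_w$, the order complex $\Delta((u,v)_w)$ has the homotopy type of $\SS^{|A_w(u,v)|-2}$ when $Q_{u,v}$ is a face of $Q_w$, and that of a point when it is not. In these two cases $\mu_{P_w}(u,v)$ equals $(-1)^{|A_w(u,v)|}$ and $0$, respectively.
\end{thm}

As in \cite{Ga}, we realize $P_w$ as a join-semilattice quotient of weak order. The proof there analyzes graphs attached to permutations. Ours is a type-independent induction on the length of $w$, modeled on Reading's recursion for sortable elements \cite{Re}.

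The topological part of Theorem~\ref{thm:finite} follows from a statement about general polytopes. The terminology is recalled in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:general}
Let $\mathcal O$ be a facial orientation of a polytope $Q$. Suppose that $Q$ is $\mathcal O$-directionally simple and that $\mathcal O$ is the Hasse diagram of a lattice $L$. Then no directed path leaves a face of $Q$ and returns to it. For $u<v$, the complex $\Delta((u,v)_L)$ is homotopy equivalent to $\SS^{\dim F-2}$ if $[u,v]_L$ is the vertex set of a face $F$, and is contractible otherwise.
\end{thm}

The non-revisiting property is an additional hypothesis in \cite[Rmk.~1.2]{GH}. For simple polytopes oriented by a cost vector, it was conjectured by Hersh \cite{He} and recently proved by Li and Wang \cite[Thm.~21.1]{LW}. Our proof uses their adaptation of Hersh's polygon argument, inside an induction that computes joins at the same time. Theorem~\ref{thm:general} answers the question, raised in the introduction of \cite{Ga}, of whether Hersh's conjecture and results extend to directionally simple polytopes.

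One would most like the topological statement of Theorem~\ref{thm:finite} to hold for all Bruhat intervals in all Coxeter groups. It was known that $P_{w',w}$ need not be a lattice \cite{Ga}, but this does not decide the matter. We show that neither hypothesis of Theorem~\ref{thm:finite} can be dropped.

\begin{thm}\label{thm:sharp}\leavevmode
\begin{enumerate}
\item[(a)] For every finite simplicial complex $\Gamma$, there is a Bruhat interval $[w',w]$ in some symmetric group such that $P_{w',w}$ has an open interval homotopy equivalent to an iterated suspension of $\Gamma$. Every integer is a value of the M\"obius function of some such $P_{w',w}$.
\item[(b)] In the affine Weyl group of type $\widetilde C_4$, there are elements $u,v,w$ such that $\Delta((u,v)_w)=\SS^0$ although $Q_{u,v}$ is not a face of $Q_w$.
\end{enumerate}
\end{thm}

Our last result concerns the \emph{flip graph} $\mathcal M(u,v)$. Its vertices are the saturated chains from $u$ to $v$, and two chains are adjacent when they differ by exchanging the two sides of a 2-face. Building on \cite{AER}, Gaetz and Hersh \cite[Thm.~1.3]{GH} showed, under the hypotheses of Theorem~\ref{thm:general}, that $\mathcal M(u,v)$ is connected and $(a-1)$-connected, where $a$ is the number of atoms of $[u,v]_L$. By Theorem~\ref{thm:finite}, this now applies to $P_w$ in all finite types. Vertex connectivity never exceeds minimum degree, and we show that this upper bound is essentially attained.

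\begin{thm}\label{thm:moves}
Let $\mathcal O$ be a facial orientation of a polytope which is the Hasse diagram of a poset, and let $u\le v$. Suppose that $\mathcal M(u,v)$ is connected, with minimum degree $\delta$. Then its vertex connectivity is at least $\delta-2$, and is exactly $\delta$ if $\delta\ge 15$.
\end{thm}

This applies, for example, to the graph of reduced words of any element of a finite Coxeter group. Equality of connectivity and minimum degree was proved for graphs of linear extensions by Naatz \cite{Na}, and for triangulations of large planar point sets by Wagner and Welzl \cite{WW}, whose local method we follow.

\begin{remark}
We have not optimized the constant $15$, and we do not know whether the suspensions in Theorem~\ref{thm:sharp}(a) are necessary. We also leave open whether Theorem~\ref{thm:finite} extends to those $Q_{w',w}$ which are simple at $w'$, a class singled out in \cite{Ga}.
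\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Oriented polytopes}

An acyclic orientation $\mathcal O$ of the graph of a polytope $Q$ is \emph{facial} if each face $F$ has exactly one source and one sink, denoted $\srce(F)$ and $\sink(F)$. In the partial order generated by $\mathcal O$, every vertex of $F$ then lies between $\srce(F)$ and $\sink(F)$. The boundary of a 2-face consists of two directed paths, which we call its \emph{sides}. If $\mathcal O$ is a Hasse diagram, then each side has at least two edges.

\begin{defn}[\cite{Ga,GH}]
The polytope $Q$ is \emph{$\mathcal O$-directionally simple} if, for every vertex $x$ and every set $E$ of edges directed out of $x$, there is a face $F_E$ containing $x$ whose edges at $x$ are exactly those in $E$.
\end{defn}

The face $F_E$ is unique, has source $x$, and has dimension $|E|$. We also index it by the set of upper endpoints of the edges in $E$.

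\subsection{Bruhat interval polytopes}

We use the standard facts about Coxeter groups in \cite{BB}. Let $(W,S)$ be a Coxeter system of finite rank, with Bruhat order $\preceq$ and right weak order $\le_R$. Let $W$ act by reflections on a real vector space $V$ with a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$ and linearly independent simple roots $\alpha_s$. When $W$ is finite, we take $V$ to be Euclidean. We regard a root $\beta$ also as the function $\beta(\lambda)=\langle\beta,\lambda\rangle$, and write $t_\beta$ for its reflection.

Fix $\rho$ in the open chamber $\mathcal C=\{\lambda\mid \alpha_s(\lambda)>0\text{ for all }s\in S\}$. The set $\Inv(x)$ consists of the positive roots that are negative on $x\mathcal C$. For any other positive root $\beta$, we have $x\prec t_\beta x$, and $x\rho-t_\beta x\rho$ is a positive multiple of $\beta$.

Set $Q_{w',w}=\conv\{x\rho\mid w'\preceq x\preceq w\}$. A vector $\lambda$ \emph{selects} the face on which $\langle\lambda,\cdot\rangle$ is maximal. For $x\in[w',w]$, the point $x\rho$ is the vertex selected by $x\rho$, and we identify it with $x$. The normal cone $C_w(u)$ is the set of vectors selecting a face of $Q_w$ that contains $u$.

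\begin{thm}[{\cite{TW,CDM}, \cite[Prop.~A.1]{BG}}]\label{thm:faces}
The endpoints of every edge of $Q_{w',w}$ form a cover relation in Bruhat order. If $W$ is finite, then all faces of $Q_{w',w}$ are again Bruhat interval polytopes.
\end{thm}

Thus edges are parallel to roots. Their upward orientation is induced by the cost vector $-\rho$, so it is facial. Each edge raises length by one, so the orientation is the Hasse diagram of a poset $P_{w',w}$. We write $\le_w$ for the order on $P_w$.

\subsection{Poset topology}

For a finite poset $X$ with $\hat0\ne\hat1$, let $\overline X=X\setminus\{\hat0,\hat1\}$. We attribute to a poset the topology of its order complex, and write $\Sigma$ for suspension. By Hall's theorem, $\mu_X(\hat0,\hat1)$ is the reduced Euler characteristic of $\overline X$. The following tools can be found in \cite[\S10]{Bj} and, for (iv), in \cite{Wa}.

\begin{prop}\label{prop:tools}
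The following hold for finite posets.
\begin{enumerate}
\item[(i)] (Crosscut theorem.) If $X$ is a lattice, then $\overline X$ is homotopy equivalent to the simplicial complex of sets of atoms whose join is not $\hat1$.
\item[(ii)] (Quillen fiber lemma.) If $Y$ is a subposet of $X$ and $\{y\in Y\mid y\ge x\}$ is contractible for all $x\in X\setminus Y$, then $X\simeq Y$.
\item[(iii)] If $f:X\to X$ is order-preserving and $f(x)\le x$ for all $x$, then $X\simeq f(X)$.
\item[(iv)] If $X$ has $\hat0\neq\hat1$, then $\overline{X\times\{0,1\}}\simeq\Sigma\overline X$.
\end{enumerate}
The order duals of these statements hold as well.
\end{prop}

\section{Poset topology of directionally simple polytopes}

Throughout this section, $Q$, $\mathcal O$ and $L$ are as in Theorem~\ref{thm:general}.

\begin{prop}\label{prop:nonrevisit}
The following hold for every $x\in L$.
\begin{enumerate}
\item[(i)] If $a$ and $b$ are distinct upper covers of $x$, then $a\vee b=\sink(F_{\{a,b\}})$.
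\item[(ii)] If $F$ is a face containing $x$, then $F$ contains $[x,\sink(F)]_L$.
\end{enumerate}
In particular, the vertex set of each face $F$ is $[\srce(F),\sink(F)]_L$.
\end{prop}

\begin{proof}
By downward induction, assume both statements for all elements above $x$.

For (i), let $G=F_{\{a,b\}}$. We have $a\vee b\le\sink(G)$. By (ii) at $a$ and at $b$, all saturated chains from $a$ or $b$ to $a\vee b$ lie in the polygon $G$. The only vertex that can be reached within $G$ from both $a$ and $b$ is its sink.

For (ii), it suffices by induction to show that $x\lessdot a\le\sink(F)$ implies $a\in F$. Since $x\ne\sink(F)$, it has an upper cover $b\in F$, and we may assume $b\ne a$. Let $G=F_{\{a,b\}}$. The side of $G$ through $b$ has at least two edges, so it begins $x\lessdot b\lessdot b'$. By (i),
\[
b'\le\sink(G)=a\vee b\le\sink(F).
\]
Hence $b'\in F$ by (ii) at $b$. The face $F\cap G$ now contains three vertices of the polygon $G$. Therefore $G\subseteq F$, and $a\in F$.
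\end{proof}

The next statement is \cite[Thm.~3.5]{GH}. We include a short derivation from Proposition~\ref{prop:nonrevisit}.

\begin{prop}\label{prop:join}
If $T$ is a nonempty set of upper covers of $x$, then $\bigvee T=\sink(F_T)$.
\end{prop}

\begin{proof}
Let $F=F_T$ and $v=\bigvee T$, so that $v\le\sink(F)$. It is enough to show that $y'\le v$ for every edge $y\lessdot y'$ of $F$. We use upward induction on $y$, the case $y=x$ being clear.

Let $y\ne x$, and let $F'\subseteq F$ be the face spanned by the edges of $F$ directed out of $y$. It is a proper face of $F$, because $F$ also has an edge directed into $y$. The 2-faces of $F$ containing the edge $yy'$ affinely span $F$, so one of them, say $G$, does not lie in $F'$. The other edge of $G$ at $y$ is then directed into $y$, and so $\srce(G)<y$. By induction, both upper covers of $\srce(G)$ in $G$ lie weakly below $v$. Proposition~\ref{prop:nonrevisit}(i) gives $y'\le\sink(G)\le v$.
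\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Faces are intervals by Proposition~\ref{prop:nonrevisit}, so directed paths cannot revisit them.

Let $A$ be the set of atoms of $[u,v]_L$. For nonempty $T\subseteq A$, the two propositions show that $[u,\bigvee T]_L$ is the vertex set of $F_T$. The atoms below $\bigvee T$ are thus exactly those in $T$.

If $\bigvee A=v$, then $[u,v]_L$ is the vertex set of $F_A$, and no proper subset of $A$ has join $v$. The complex of Proposition~\ref{prop:tools}(i) is then the boundary of the simplex on $A$, a sphere of dimension $|A|-2=\dim F_A-2$.

If $\bigvee A<v$, that complex is the full simplex, which is contractible. In this case $[u,v]_L$ is not the vertex set of a face, since such a face would have to be $F_A$.
\end{proof}

\section{Bruhat interval polytopes of finite Coxeter groups}

This section proves Theorem~\ref{thm:finite}. We begin with a recursion for normal cones that is valid in any Coxeter group.

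\begin{lem}\label{lem:recursion}
Let $s\in S$ satisfy $sw\prec w$. Then $sQ_w=Q_w$. If $u\preceq w$ and $u\prec su$, then $u\preceq sw$ and
\[
C_w(u)=C_{sw}(u)\cap\{\alpha_s\ge0\},\qquad C_w(su)=sC_w(u).
\]
\end{lem}

\begin{proof}
By the lifting property \cite[Prop.~2.2.7]{BB}, the interval $[e,w]$ is a union of pairs $\{x,sx\}$, and the smaller element of each pair lies in $[e,sw]$. This proves everything except the first displayed equality.

If $\lambda\in C_w(u)$, then $\lambda\in C_{sw}(u)$, and comparing $u$ with $su$ gives $\alpha_s(\lambda)\ge0$. Conversely, if $\alpha_s(\lambda)\ge0$, then $\langle\lambda,\cdot\rangle$ is at least as large on the smaller element of each pair as on the larger. It therefore has the same maximum on $Q_{sw}$ as on $Q_w$.
\end{proof}

For the rest of the section $W$ is finite, and $\vee$ is the join in right weak order. Since edges of $Q_w$ are parallel to roots, all vectors in an open chamber $x\mathcal C$ select the same vertex $\pi_w(x)$. This defines a map $\pi_w:W\to[e,w]$ which is the identity on $[e,w]$.

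\begin{lem}\label{lem:wall}
Let $x\lessdot_R y$, with $\Inv(y)=\Inv(x)\cup\{\beta\}$. The line through the vertex $\pi_w(y)$ parallel to $\beta$ meets $Q_w$ in a vertex or an edge, whose source is $\pi_w(x)$ and whose sink is $\pi_w(y)$. In particular, $\pi_w(x)$ is determined by $\pi_w(y)$ and $\beta$. Every edge of $Q_w$ arises in this way.
\end{lem}

\begin{proof}
Take $\lambda$ in the relative interior of the wall between $x\mathcal C$ and $y\mathcal C$. The only roots orthogonal to $\lambda$ are $\pm\beta$, so the face $F$ selected by $\lambda$ is a vertex or an edge parallel to $\beta$. Since $\langle\lambda,\cdot\rangle$ is constant on lines parallel to $\beta$, the face $F$ is the entire intersection of $Q_w$ with one such line. Perturbing $\lambda$ into $x\mathcal C$, where $\beta>0$, selects the source of $F$. Perturbing it into $y\mathcal C$ selects the sink.

Conversely, a generic vector in the normal cone of an edge lies on exactly one reflecting hyperplane, and hence in the relative interior of a wall.
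\end{proof}

The main step is to show that the fibers of $\pi_w$ respect joins.

\begin{prop}\label{prop:congruence}
If $\pi_w(x)=\pi_w(y)$, then $\pi_w(x\vee z)=\pi_w(y\vee z)$ for all $z\in W$.
\end{prop}

\begin{proof}
We induct on $\ell(w)$, the case $w=e$ being trivial. Choose $s\in S$ with $sw\prec w$. The sign of $\alpha_s$ on chambers divides $W$ into two weak order intervals,
\[
W^+=[e,sw_0]_R\qquad\text{and}\qquad W^-=[s,w_0]_R,
\]
where $w_0$ is the longest element. Both are closed under joins, and left multiplication by $s$ is an order isomorphism between them. By Lemma~\ref{lem:recursion}, no fiber of $\pi_w$ meets both, and
\begin{equation}\label{eq:pi}
\pi_w(g)=\pi_{sw}(g),\qquad \pi_w(sg)=s\,\pi_{sw}(g)\qquad\text{for }g\in W^+.
\end{equation}

\emph{Case 1: $x,y\in W^-$.} Replacing $z$ by $z\vee s$ changes neither join, so assume $z\in W^-$. By \eqref{eq:pi} we have $\pi_{sw}(sx)=\pi_{sw}(sy)$. Induction gives
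\[
\pi_w(x\vee z)=s\,\pi_{sw}(sx\vee sz)=s\,\pi_{sw}(sy\vee sz)=\pi_w(y\vee z).
\]

\emph{Case 2: $x,y,z\in W^+$.} Both joins lie in $W^+$, where $\pi_w=\pi_{sw}$, so the claim holds by induction.

\emph{Case 3: $x,y\in W^+$ and $z\in W^-$.} Put $x'=x\vee s$ and $y'=y\vee s$. In a saturated chain from $x$ to $x'$, the first element of $W^-$ is an upper bound for $x$ and $s$, so it equals $x'$. The last step of the chain therefore adds the inversion $\alpha_s$, and is the cover $sx'\lessdot_R x'$. Likewise $sy'\lessdot_R y'$.

We have $\pi_{sw}(x)=\pi_{sw}(y)$ by \eqref{eq:pi}, so $\pi_{sw}(x')=\pi_{sw}(y')$ by induction. Lemma~\ref{lem:wall}, applied to $Q_{sw}$ with $\beta=\alpha_s$, gives $\pi_{sw}(sx')=\pi_{sw}(sy')$. Hence $\pi_w(x')=\pi_w(y')$ by \eqref{eq:pi}. Since $x\vee z=x'\vee z$ and $y\vee z=y'\vee z$, Case 1 finishes the proof.
\end{proof}

\begin{cor}\label{cor:lattice}
The poset $P_w$ is a lattice, and $\pi_w:(W,\le_R)\to P_w$ preserves joins.
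\end{cor}

\begin{proof}
By Proposition~\ref{prop:congruence}, the join of $W$ descends along $\pi_w$. This makes $[e,w]$ a finite join-semilattice with least element $e$, and hence a lattice. The map $\pi_w$ to this lattice is order-preserving. Each relation $\pi_w(x)\le\pi_w(y)$ in it is the image of the relation $x\le_R x\vee y$. Its order is thus generated by the images of weak order covers, and so equals $\le_w$ by Lemma~\ref{lem:wall}.
\end{proof}

\begin{prop}\label{prop:dirsimple}
The polytope $Q_w$ is directionally simple.
\end{prop}

\begin{proof}
Fix $u\preceq w$. The fiber $\pi_w^{-1}(u)$ is closed under joins, so it has a greatest element $t$. Let $I=\{s\in S\mid t<_R ts\}$. For $s\in I$ we have $\pi_w(ts)\ne u$, so Lemma~\ref{lem:wall} gives an edge $e_s$ out of $u$ parallel to the positive root $t\alpha_s$.

Every edge $u\lessdot_w v$ is of this form. Indeed, $\pi_w(t\vee v)=v$, so there is some $s\in I$ with $ts\le_R t\vee v$. Then $u<_w\pi_w(ts)\le_w v$, and $e_s$ ends at $v$.

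Given $J\subseteq I$, choose $\lambda$ with $(t\alpha_s)(\lambda)=0$ for $s\in J$ and $(t\alpha_s)(\lambda)=1$ for $s\in S\setminus J$. This vector lies in the closure of $t\mathcal C$, so it selects a face $F$ containing $u$. The edges of $F$ at $u$ are the edges at $u$ orthogonal to $\lambda$. The outgoing ones are exactly the $e_s$ with $s\in J$.

The positive roots orthogonal to $\lambda$ are nonnegative combinations of the $t\alpha_s$ with $s\in J$, so they are positive on $t\mathcal C$. On the other hand, the positive root parallel to an edge directed into $u$ is nonpositive on $C_w(u)\supseteq t\mathcal C$. Hence $F$ has no edge directed into $u$, and it is the required face.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
By Corollary~\ref{cor:lattice} and Proposition~\ref{prop:dirsimple}, Theorem~\ref{thm:general} applies to $Q_w$. If $[u,v]_w$ is the vertex set of a face, then this face has dimension $|A_w(u,v)|$, and it equals $Q_{u,v}$ by Theorem~\ref{thm:faces}. Conversely, if $Q_{u,v}$ is a face, then its source is $u$ and its sink is $v$, so its vertex set is $[u,v]_w$ by Proposition~\ref{prop:nonrevisit}. This gives the homotopy types, and Hall's theorem gives the M\"obius function.
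\end{proof}

\section{General intervals and affine type}

Here we prove the two parts of Theorem~\ref{thm:sharp}.

\subsection{General intervals in the symmetric group}

For $W=S_n$ and $\rho=(n,\dots,1)$, the $i$th coordinate of $x\rho$ is $n+1-x^{-1}(i)$. Inversion is an automorphism of Bruhat order, so we may work instead with
\[
Q(D)=\conv\{(z(1),\dots,z(n))\mid z\in D\}
\]
for Bruhat intervals $D$. Write $P(D)$ for its 1-skeleton poset.

For $z\in D$, let $G_z$ be the directed graph on $\{1,\dots,n\}$ with an arc $a\to b$ whenever $a<b$ and exchanging the values $a$ and $b$ in $z$ gives an element of $D$. The following edge criterion is standard; compare \cite{TW,LM}.

\begin{lem}\label{lem:edge}
The edges of $Q(D)$ at $z$ correspond to those arcs $a\to b$ of $G_z$ for which $G_z$ has no other directed path from $a$ to $b$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:faces}, the tangent cone at $z$ is generated by the vectors $\mathbf e_{z^{-1}(a)}-\mathbf e_{z^{-1}(b)}$ for arcs $a\to b$, where the $\mathbf e_i$ are the standard basis vectors. Writing one generator as a nonnegative combination of the others amounts to giving a unit flow from $a$ to $b$ on the other arcs. Such a flow exists exactly when there is another directed path.
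\end{proof}

\begin{ex}
Let $D=[13425,53241]$. It consists of the $z\in S_5$ whose first three values form one of the sets $134$, $135$, $234$, $235$. For the six elements $z$ of $[13542,53142]$, the arcs giving edges are $1\to3\to5$ and $1\to2\to4\to5$. These six elements therefore form a hexagonal interval of $P(D)$, whose proper part is homotopy equivalent to $\SS^0$. The hexagon is not a face, because the generators along the two paths from $1$ to $5$ have the same sum.
\end{ex}

To produce arbitrary topology, we encode logical conditions in the graphs $G_z$. A \emph{network} consists of a linearly ordered set of \emph{wires} and a sequence of \emph{switches} at times $1,\dots,N$, each joining two distinct wires. Put $n=2N$. Divide the positions $1,\dots,n$ into consecutive blocks, one for each wire, whose size is the number of switches on that wire. Let $D\subseteq S_n$ consist of the permutations in which, for each $\tau$, the values $2\tau-1$ and $2\tau$ lie one in each of the two blocks joined by switch $\tau$. This is a double coset of two Young subgroups, and every such parabolic double coset is a Bruhat interval (see \cite[\S2]{BKPST}).

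An element of $D$ is specified by two independent kinds of data.
\begin{itemize}
\item Each switch $\tau$ has a \emph{direction}, from the wire containing $2\tau-1$ to the wire containing $2\tau$. Its \emph{state} is $0$ if it points to the larger of its two wires, and is $1$ otherwise.
\item Each wire has a \emph{pattern}, the relative order of the values in its block.
\end{itemize}
If a wire carries exactly two switches, a \emph{detour} for it is a route which leaves the wire by the first switch and returns by the second. The route must follow wires forward in time and cross switches only in their directions.

\begin{lem}\label{lem:network}
Every directed edge of $Q(D)$ either raises the state of one switch or raises the pattern of one wire in Bruhat order, and leaves all other data unchanged. Changing the state of one switch always gives an edge. Changing the pattern of a wire with exactly two switches gives an edge if and only if that wire has no detour.
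\end{lem}

\begin{proof}
Exchanging two values preserves membership in $D$ exactly when they lie in the same block or belong to the same switch. With Theorem~\ref{thm:faces}, this gives the first claim. It also shows that the arcs of $G_z$ run forward in time along wires and across switches in their directions. Arcs increase values, so there is no second path from $2\tau-1$ to $2\tau$. The remaining claims now follow from Lemma~\ref{lem:edge}.
\end{proof}

We next describe the intervals to be realized.

\begin{defn}
Let $X$ be a finite bounded poset and let $K_1,\dots,K_m$ be order-convex subsets of $\overline X$. The poset $X[K_1,\dots,K_m]$ has underlying set $X\times\{0,1\}^m$, and $(x,y)\le(x',y')$ when
\[
x\le x',\qquad y\le y',\qquad\text{and}\qquad y_i=y_i'\ \text{ for every $i$ with }x,x'\in K_i.
\]
Convexity ensures that this relation is transitive.
\end{defn}

A \emph{clause} in the Boolean lattice $B=\{0,1\}^k$ is a subset of the form
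\begin{equation}\label{eq:clause}
K=\{x\in B\mid x_{j_1}=\epsilon_1,\dots,x_{j_r}=\epsilon_r\},\qquad j_1<\dots<j_r,
\end{equation}
where both $0$ and $1$ occur among the $\epsilon_i$. It is an order-convex subset of $\overline B$. Its \emph{path} is $j_1\to\dots\to j_r$. The paths of a list of clauses form a directed multigraph, in which each clause contributes its own arcs. We call the list \emph{separated} if the path of each clause is the only directed path between its endpoints in this multigraph.

\begin{prop}\label{prop:realize}
If $K_1,\dots,K_m$ is a separated list of clauses in $B$, then $B[K_1,\dots,K_m]$ is isomorphic to a closed interval of $P(D)$ for some network.
\end{prop}

\begin{proof}
For each variable $j$, take two wires $c_j^0<c_j^1$ joined by a switch $\tau_j$, with $\tau_1,\dots,\tau_k$ occurring in this order. In state $\epsilon$, the switch $\tau_j$ points from $c_j^{\epsilon}$ to $c_j^{1-\epsilon}$. For each clause $K$ as in \eqref{eq:clause}, add a wire $d_K$ and the following \emph{auxiliary} switches, with prescribed directions:
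\begin{itemize}
\item one from $d_K$ to $c_{j_1}^{\epsilon_1}$, before $\tau_1$;
\item for $1\le i<r$, one from $c_{j_i}^{1-\epsilon_i}$ to $c_{j_{i+1}}^{\epsilon_{i+1}}$, between $\tau_{j_i}$ and $\tau_{j_{i+1}}$;
\item one from $c_{j_r}^{1-\epsilon_r}$ to $d_K$, after $\tau_k$.
\end{itemize}

Let $D'\subseteq D$ consist of the elements in which all auxiliary switches have their prescribed directions and all wires $c_j^\epsilon$ have increasing patterns. Identify $D'$ with $B\times\{0,1\}^m$, letting $x_j$ be the state of $\tau_j$ and $y_i$ the number of inversions in the pattern of $d_{K_i}$. By Lemma~\ref{lem:network}, a directed path between elements of $D'$ stays in $D'$, and raising one $x_j$ always gives an edge.

We claim that $d_K$ has a detour exactly when $x\in K$. A detour cannot use another wire $d_{K'}$, since that wire can be entered only at its last switch. It therefore traces a directed path from $j_1$ to $j_r$ in the multigraph. By separation, it uses exactly the auxiliary switches of $K$. For each $i$, it thus arrives on $c_{j_i}^{\epsilon_i}$ before $\tau_{j_i}$ and departs from $c_{j_i}^{1-\epsilon_i}$ after $\tau_{j_i}$. This is possible exactly when $x_{j_i}=\epsilon_i$ for all $i$, which proves the claim.

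Hence raising $y_i$ gives an edge exactly when $x\notin K_i$. Suppose that $x\le x'$ and $y\le y'$. If $x,x'\in K_i$, then by convexity no directed path from $(x,y)$ to $(x',y')$ can change $y_i$. Otherwise $y_i$ can be raised either before or after all changes to $x$. So $P(D)$ induces on $D'$ the order of $B[K_1,\dots,K_m]$, and $D'$ is the interval between its least and greatest elements.
\end{proof}

\begin{lem}\label{lem:suspension}
We have $\overline{X[K_1,\dots,K_m]}\simeq\Sigma^m\,\overline{X\setminus(K_1\cup\dots\cup K_m)}$.
\end{lem}

\begin{proof}
First let $m=1$ and $K=K_1$. Put
\[
Y_0=\overline{X[K]},\qquad Y_1=Y_0\setminus(K\times\{0\}),\qquad Y_2=Y_1\setminus(K\times\{1\}).
\]
For $x\in K$, the elements of $Y_1$ above $(x,0)$ are the pairs $(x',\epsilon)\ne(\hat1,1)$ with $x'>x$ and $x'\notin K$. The map $(x',\epsilon)\mapsto(x',0)$ sends this poset onto a subposet with greatest element $(\hat1,0)$. The poset is therefore contractible by Proposition~\ref{prop:tools}(iii), and $Y_0\simeq Y_1$ by Proposition~\ref{prop:tools}(ii).

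Dually, the elements of $Y_2$ below $(x,1)$ are the pairs $(x',\epsilon)\ne(\hat0,0)$ with $x'<x$ and $x'\notin K$. They form a contractible poset, so $Y_1\simeq Y_2$. Finally, $Y_2$ is the proper part of $(X\setminus K)\times\{0,1\}$, to which Proposition~\ref{prop:tools}(iv) applies.

For general $m$, we have $X[K_1,\dots,K_m]=X'[K']$, where $X'=X[K_1,\dots,K_{m-1}]$ and $K'=K_m\times\{0,1\}^{m-1}$. Moreover,
\[
X'\setminus K'=(X\setminus K_m)[K_1\setminus K_m,\dots,K_{m-1}\setminus K_m].
\]
The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Regard $\Gamma$ as a family of subsets of $\{1,\dots,p\}$ containing $\emptyset$. List the proper subsets that are not faces as $\sigma_1,\dots,\sigma_q$. By enlarging $p$, we may assume $q\ge2$.

Take variables $x_{i,j}$ and $g_{i,j}$ for $1\le i\le q$ and $1\le j\le p$, reading $i$ modulo $q$. Order the $x_{i,j}$ lexicographically and put all the $g_{i,j}$ after them. For all $i$ and $j$, take the clauses defined by
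\begin{enumerate}
\item $(x_{i,1},\dots,x_{i,p})$ is the indicator vector of $\sigma_i$;
\item $x_{i,j}=1$ and $g_{i,j}=0$;
\item $x_{i+1,j}=0$ and $g_{i,j}=1$.
\end{enumerate}
The multigraph consists of the disjoint rows $x_{i,1}\to\dots\to x_{i,p}$, together with two arcs into each $g_{i,j}$, coming from different rows. No arc leaves any $g_{i,j}$, so the list is separated.

A point avoids all clauses of types (2) and (3) exactly when $x_{i,j}\le g_{i,j}\le x_{i+1,j}$ for all $i,j$. This says that all variables with the same second index are equal, so these points form a copy of the lattice of subsets of $\{1,\dots,p\}$. The clauses of type (1) remove exactly $\sigma_1,\dots,\sigma_q$. The proper part of what remains is the poset of nonempty faces of $\Gamma$.

Proposition~\ref{prop:realize} and Lemma~\ref{lem:suspension} now give an open interval homotopy equivalent to $\Sigma^m\Gamma$. Taking $\Gamma$ to be $c+1$ points gives the M\"obius value $(-1)^m c$. Replacing $D$ by $D\times S_2\subseteq S_{n+2}$ multiplies $P(D)$ by a two-element chain, and so gives the opposite value too.
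\end{proof}

\subsection{A lower interval in affine type}

In type $\widetilde C_4$, the roots are the functions $\pm p_i\pm p_j+kh$ and $\pm2p_i+kh$, for $i\ne j$ and $k\in\mathbb Z$, where $p_1,\dots,p_4,h$ are independent linear functions on $V$. The simple roots are
\[
2p_1,\qquad p_2-p_1,\qquad p_3-p_2,\qquad p_4-p_3,\qquad h-2p_4.
\]
The chambers $x\mathcal C$ correspond to the alcoves in the slice $h=1$. The fundamental alcove is $0<p_1<p_2<p_3<p_4<\frac12$.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $a$ and $b$ be the commuting simple reflections with $\alpha_a=2p_1$ and $\alpha_b=h-2p_4$, and let $\gamma$ be the positive root $h-p_2+p_3$. Choose a point $q$ in the slice with
\[
0<q_4<q_1<\tfrac12,\qquad q_3>2,\qquad q_2=q_3+1,
\]
at which no roots other than $\pm\gamma$ vanish. Let $u$ and $ur$, with $r\in S$, index the two alcoves adjacent to $q$, with $\gamma>0$ on that of $u$. Then $u\alpha_r=\gamma$ and $u\prec ur$. The roots $\alpha_a$ and $\alpha_b$ are positive on both alcoves. Hence $w=abur$ has length $\ell(u)+3$ and has both $a$ and $b$ as left descents. Put $v=abu$.

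Apply Lemma~\ref{lem:recursion} with $a$, then $b$, then the letters of a reduced word for $u$, and finally $r$. This gives
\begin{equation}\label{eq:cone}
C_w(u)=\{\alpha_a\ge0,\ \alpha_b\ge0,\ \gamma\ge0,\ \beta\le0\text{ for all }\beta\in\Inv(u)\}.
\end{equation}
The inversions of $u$ are the positive roots that are negative at $q$. Among roots constant in the direction $(0,1,1,0)$, these are exactly $p_4-p_1$ and $p_3-p_2$. A root that increases in this direction is not an inversion, since its linear part is less than $1$ on the fundamental alcove and greater than $1$ at $q$. So all other inversions decrease in this direction.

It follows that, for large $T$, the points
\[
(0,\,T+\tfrac12,\,T,\,-\tfrac14)\qquad\text{and}\qquad(\tfrac34,\,T+\tfrac12,\,T,\,\tfrac12)
\]
of the slice satisfy all inequalities in \eqref{eq:cone} strictly, except that $\alpha_a=0$ at the first and $\alpha_b=0$ at the second. Thus $\alpha_a$ and $\alpha_b$ define facets of $C_w(u)$, and $u$ is joined by edges to $au$ and $bu$. Since $Q_w$ is invariant under $a$ and $b$, both of these are joined to $v$. The Bruhat interval $[u,v]$ has length two, so it has no further elements. Hence $\Delta((u,v)_w)=\SS^0$.

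Suppose that $\lambda$ selects a face containing $u$, $au$ and $bu$. Then $\lambda\in C_w(u)$ and $\alpha_a(\lambda)=\alpha_b(\lambda)=0$. All three terms on the right side of
\[
\alpha_a+\alpha_b=\gamma+(p_2-p_3)+2(p_1-p_4)
\]
are nonnegative on $C_w(u)$, so $\gamma(\lambda)=0$. The face therefore also contains $t_\gamma u=ur$, which is not in $[u,v]$. So $Q_{u,v}$ is not a face of $Q_w$.
\end{proof}

\section{Exact connectivity of flip graphs}

In this section, $\mathcal O$ and $\mathcal M=\mathcal M(u,v)$ are as in Theorem~\ref{thm:moves}. A 2-face $F$ is \emph{flippable} at a chain $\gamma$ if $\gamma$ contains one of its sides. Replacing that side by the other gives a neighbor $\gamma F$ of $\gamma$, and this is a bijection from flippable faces to neighbors.

Two distinct flippable faces \emph{overlap} if they share an edge of $\gamma$, and are \emph{independent} otherwise. Independent faces lie in intervals of the poset that meet in at most one element, so they share no edges at all. A set $T$ of pairwise independent faces can be flipped in any order. We call the result $\gamma T$; distinct sets $T$ give distinct chains.

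\begin{lem}\label{lem:overlap}
The faces flippable at $\gamma$ are linearly ordered by their position along $\gamma$, and only consecutive faces can overlap.
\end{lem}

\begin{proof}
Each flippable face occupies a subpath of $\gamma$ with at least two edges, and distinct 2-faces share at most one edge. So none of these subpaths contains another, and their first edges occur in the same order as their last edges. If $F$ and $F''$ overlapped and $F'$ lay between them, then $F'$ would contain the shared edge and the edge before it. Both of these lie in the earlier of $F$ and $F''$, a contradiction.
\end{proof}

For the next two lemmas, let $\gamma_1=\gamma F_1$ and $\gamma_2=\gamma F_2$ be distinct, non-adjacent neighbors of a chain $\gamma$.

\begin{lem}\label{lem:link}
There are at least $\delta-2$ internally disjoint paths from $\gamma_1$ to $\gamma_2$.
\end{lem}

\begin{proof}
Let $k\ge\delta$ be the degree of $\gamma$. If $k\le3$, the path through $\gamma$ suffices, so assume $k\ge4$. Let $\Lambda$ be the graph on the faces flippable at $\gamma$ whose edges are the independent pairs. By Lemma~\ref{lem:overlap}, its complement is contained in a path, and so contains neither $K_{1,3}$ nor $K_{2,2}$. Every induced subgraph of $\Lambda$ on at least four vertices is therefore connected. Thus $\Lambda$ is $(k-3)$-connected.

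By Menger's theorem, $\Lambda$ has $k-3$ internally disjoint paths from $F_1$ to $F_2$. Each such path $H_0,H_1,\dots,H_r$ gives a path
\[
\gamma H_0,\quad \gamma\{H_0,H_1\},\quad \gamma H_1,\quad \gamma\{H_1,H_2\},\quad\dots,\quad\gamma H_r
\]
in $\mathcal M$. Together with the path through $\gamma$, these are $k-2$ internally disjoint paths.
\end{proof}

\begin{lem}\label{lem:exact}
If $\delta\ge15$, there are at least $\delta$ internally disjoint paths from $\gamma_1$ to $\gamma_2$.
\end{lem}

\begin{proof}
Let $R$ be the set of faces flippable at $\gamma$ that are independent of both $F_1$ and $F_2$. Then $|R|\ge\delta-6$ by Lemma~\ref{lem:overlap}. We have the path through $\gamma$ and, for each $H\in R$, the path
\begin{equation}\label{eq:short}
\gamma_1,\quad\gamma_1H,\quad\gamma H,\quad\gamma_2H,\quad\gamma_2.
\end{equation}
It remains to find $c=\delta-1-|R|\le5$ further paths, and we may assume $c>0$.

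Choose distinct faces $G_1,\dots,G_c\notin R\cup\{F_1\}$ flippable at $\gamma_1$, and distinct faces $G'_1,\dots,G'_c\notin R\cup\{F_2\}$ flippable at $\gamma_2$. Put $\eta_i=\gamma_1G_i$ and $\eta'_i=\gamma_2G'_i$. None of these chains is $\gamma$, $\gamma_1$ or $\gamma_2$. After renumbering, we may assume that $\eta_i=\eta'_j$ only if $i=j$.

Obtain $R'$ from $R$ by deleting the nearest member of $R$ on each side of $F_1$ and on each side of $F_2$. We claim that every member of $R'$ is independent of every $G_i$ at $\gamma_1$. Suppose that $H\in R$ overlaps $G_i$ there. If $G_i$ overlaps $F_1$ at $\gamma_1$, then $F_1,G_i,H$ are consecutive at $\gamma_1$, so $H\notin R'$. Otherwise $G_i$ is flippable at $\gamma$, where it is independent of $F_1$ and overlaps $H$. Then $G_i\ne F_2$, and since $G_i\notin R$, it overlaps $F_2$. So $F_2,G_i,H$ are consecutive at $\gamma$, and again $H\notin R'$. This proves the claim, and the same argument applies to the $G'_i$.

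Since $|R'|\ge\delta-10\ge5$, the set $R'$ contains at least six independent pairs. Choose distinct such pairs $T_1,\dots,T_c$, and choose $H_i\in T_i$. For each $i$ we obtain a walk
\begin{equation}\label{eq:long}
\gamma_1,\ \ \eta_i,\ \ \eta_iH_i,\ \ \eta_iT_i,\ \ \gamma_1T_i,\ \ \gamma T_i,\ \ \gamma_2T_i,\ \ \eta'_iT_i,\ \ \eta'_iH_i,\ \ \eta'_i,\ \ \gamma_2.
\end{equation}

Every chain in \eqref{eq:short} and \eqref{eq:long} has the form $\eta T$, where $T\subseteq R$ and $\eta$ is one of $\gamma,\gamma_1,\gamma_2,\eta_i,\eta'_i$. We check that the chain determines the pair $(\eta,T)$. For $H\in R$, consider the side of $H$ not contained in $\gamma$. It has no edge in $\gamma$, in $F_1$, in $F_2$, or in another member of $R$, and it has at most one edge in any given $G_i$ or $G'_i$. Since it has at least two edges, it lies in $\eta T$ exactly when $H\in T$. This recovers $T$, and hence $\eta$.

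No pair $(\eta,T)$ occurs in the interiors of two of our $\delta$ walks. They are therefore internally disjoint, and each contains a path from $\gamma_1$ to $\gamma_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moves}]
The vertex connectivity of $\mathcal M$ is at most $\delta$, with equality if $\mathcal M$ is complete. Otherwise, let $Z$ be a separating set of minimum size. It is nonempty because $\mathcal M$ is connected. By minimality, any $\gamma\in Z$ has neighbors $\gamma_1$ and $\gamma_2$ in different components of $\mathcal M\setminus Z$. These are non-adjacent, and every path between them meets $Z$. Lemma~\ref{lem:link} gives $|Z|\ge\delta-2$, and Lemma~\ref{lem:exact} gives $|Z|\ge\delta$ when $\delta\ge15$.
\end{proof}

\end{document}
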